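\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\rSLE}{\mathrm{rSLE}}
\newcommand{\Zip}{\mathrm{Zip}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bS}{\mathbf S}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\let\Re\undefined \DeclareMathOperator{\Re}{Re}
\let\Im\undefined \DeclareMathOperator{\Im}{Im}

\begin{document}

\title{A short proof of the quantum zipper for Liouville conformal field theory}
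\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ang proved that zipping up the boundary of a Liouville field produces a Liouville field together with a reverse $\SLE_\kappa$ curve. The zipping is a conformal welding for $\kappa\le4$, a mating of forested lines for $\kappa\in(4,8)$, and a mating of continuum random trees for $\kappa>8$, and each regime had its own proof. We give a shorter proof in which one argument covers every $\kappa>4$, including the value $\kappa=8$ that was left open. The mating process is itself a zipper, and we zoom in on it at a time typical for half-plane capacity.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Liouville quantum gravity (LQG) goes back to Polyakov \cite{Pol} and has two main probabilistic descriptions. \emph{Liouville conformal field theory (LCFT)} writes the underlying field as an explicit perturbation of the Gaussian free field (GFF); see \cite{HRV} for the disk. The \emph{quantum zipper} \cite{She} and the \emph{mating of trees} \cite{DMS} describe how LQG surfaces are cut and glued along Schramm--Loewner evolution (SLE) curves.

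Ang \cite{Ang} connected the two by running the zipper on a Liouville field with arbitrary insertions and identifying the law of the outcome. This \emph{LCFT zipper} was applied to the boundary BPZ equations in the same paper, and to the reversibility of whole-plane SLE in \cite{AY}. Radial zippers in quantum natural time appear in \cite{AM}. We give a short proof of the LCFT zipper for all $\kappa>0$.

\subsection{Quantum surfaces and the mating of trees}\label{sec-intro-mot}

Throughout, $\kappa>0$, $\gamma=\min(\sqrt\kappa,4/\sqrt\kappa)$ and $Q=\frac\gamma2+\frac2\gamma=\frac{\sqrt\kappa}2+\frac2{\sqrt\kappa}$. For a conformal map $g$ write $g\bullet\phi=\phi\circ g^{-1}+Q\log|(g^{-1})'|$. A \emph{quantum surface} is a domain with a field, modulo these coordinate changes. It carries quantum area and boundary length measures. We refer to \cite{DMS} for quantum wedges and beaded surfaces.

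We first define the surfaces $\bS=(S_s)_{s>0}$ that get zipped in. Suppose $\kappa>4$, and let $(D,\psi,0,\infty)$ be a quantum wedge of weight $2-\frac{\gamma^2}2$.
\begin{itemize}
\item If $\kappa\ge8$, the wedge has a single bead. Let $\omega$ be an independent $\SLE_\kappa$ from $0$ to $\infty$, parametrized by quantum area.
\item If $\kappa<8$, the wedge is a chain of beads. Let $\omega$ be the concatenation of independent $\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ curves in the beads, parametrized by quantum natural time.
\end{itemize}
Let $D(s)$ be the closure of the component of $D\setminus\omega([s,\infty))$ containing $0$. Let $S_s$ be the quantum surface parametrized by $D(s)$ and decorated by $\omega|_{[0,s]}$. Each side of $S_s$, from $0$ to $\omega(s)$, is an arc of $\partial D$ followed by an arc inside $D$. We call these arcs $\partial^-_\ell S_s,\partial^+_\ell S_s$ on the left and $\partial^-_rS_s,\partial^+_rS_s$ on the right. The process $\bS$ is the incremental mating of two continuum random trees if $\kappa\ge8$, and of two forested lines if $\kappa<8$.\footnote{For $\kappa<8$, the set $D(s)$ contains every disk whose boundary $\omega$ has begun to trace before time $s$. The wording of \cite[Section 1.4]{Ang} mentions only the regions already enclosed. The partly traced disks must be included, as they are in the proof of \cite[Proposition 6.2]{Ang}, since otherwise the zipped curve would cover an interval of $\R$.}

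For $\kappa\le4$, let $S_s$ be a segment of length $s$ whose two sides are $\partial^-_\ell S_s$ and $\partial_r^-S_s$. In every case $\Pi$ denotes the law of $\bS$, and we call $s$ \emph{quantum time}.

\subsection{The LCFT zipper}

Let $\phi_0$ be a field on $\bbH$. Conformally weld $\partial_\ell^-S_s$ and $\partial^-_rS_s$, by quantum length, to the initial arcs of $(0,\infty)$ and $(-\infty,0)$ respectively. Embed the result in $\bbH$ so that the induced map $g$ from the original half-plane satisfies $g(z)-z\to0$ at infinity. Reparametrizing so that the half-plane capacity is $2t$, we obtain a field $\phi_t$, a map $g_t$ with $g_t^{-1}\bullet\phi_t=\phi_0$, and a curve $\eta_t$ running from a point $W_t\in\R$ to $g_t(0)$. This process is the \emph{zipper} with input $(\phi_0,\bS)$.

The \emph{continuation threshold} $\zeta$ is the first time at which all neighborhoods of $W_t$ have infinite quantum length. If reaching $\zeta<\infty$ takes infinite quantum time, the state at $\zeta$ is defined by continuity.

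Put $G(z,w)=-\log|z-w|-\log|z-\ol w|$ and $\Delta_\alpha=\frac\alpha2(Q-\frac\alpha2)$. For $(a_j,w_j)\in\R\times\ol\bbH$ set
\[
\cZ((a_j,w_j)_j)=\prod_{j:\,w_j\in\bbH}(2\Im w_j)^{-a_j^2/2}\prod_{j<k}e^{a_ja_kG(w_j,w_k)},
\]
where coinciding points are first merged by adding their $a_j$. The infinite measures $\LF_\bbH$ and reverse SLE are recalled in Section~\ref{sec-prelim}.

\begin{theorem}\label{thm-main}
Let $\kappa>0$, let $\alpha_1,\dots,\alpha_n,\delta\in\R$, and let $z_1,\dots,z_n\in\ol\bbH$ be distinct. Write
\[
\LF_t=\LF_\bbH^{(-\frac1{\sqrt\kappa},W_t),(\alpha_j,g_t(z_j))_j,(\delta,\infty)},\qquad
\cZ_t=\cZ\big((-\tfrac1{\sqrt\kappa},W_t),(\alpha_j,g_t(z_j))_j\big),
\]
with $W_0=0$. Run the zipper with input $(\phi_0,\bS)\sim\LF_0\times\Pi$, and let $\tau$ be a stopping time for the filtration $\sigma(\eta_t)$.
\begin{enumerate}[(a)]
\item On $\{\tau<\infty,\ \tau\le\zeta\}$, the law of $(\phi_\tau,\eta_\tau)$ is
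\[
\frac{\cZ_0}{\cZ_\tau}\,\LF_\tau(d\phi)\,\rSLE^\tau_{\kappa,\rho}(d\eta),
\]
where the reverse SLE has a force point of weight $\rho_j=2\sqrt\kappa\,\alpha_j$ at each $z_j$.
\item Suppose all $z_j\ne0$, and let $\sigma$ be the first time that some $g_t(z_j)$ lies on $\eta_t$. On $\{\tau<\sigma\}$, the law of $(\phi_\tau,\eta_\tau)$ is
\[
\prod_{z_j\in\bbH}|g_\tau'(z_j)|^{2\Delta_{\alpha_j}}\prod_{z_j\in\R}|g_\tau'(z_j)|^{\Delta_{2\alpha_j}}\,\LF_\tau(d\phi)\,\rSLE^\tau_\kappa(d\eta).
\]
\end{enumerate}
In each part, both measures are restricted to the stated event.
\end{theorem}

For $\kappa\neq8$ this is the content of \cite[Theorems 1.4, 1.5, 1.7 and 1.8]{Ang}. The case $\kappa=8$ is posed as a problem in \cite[Remark 1.9]{Ang}, and we know of no later treatment.

\subsection{The argument and earlier work}

Sheffield's coupling of reverse SLE and the GFF gives a process with the right marginal laws. For $\kappa>4$, the difficulty is to show that the surfaces it zips in have law $\Pi$ and are independent of the initial field. For $\kappa>8$, Ang does this through the uniform embedding of quantum wedges, a decomposition into quantum cells, and a limit of infinite measures whose key estimate fails at $\kappa=8$. For $\kappa\in(4,8)$, he reopens the proof of \cite[Theorem 6.4.1]{DMS} and uses a locality property of the mating from \cite{AHSY}.

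We replace both arguments by the following one. The process $\bS$ is already a zipper, since $S_{s'}$ is obtained by welding an independent piece to $S_s$. The moment when this zipper reaches a given capacity is a stopping time, so what comes next is still an independent sample from $\Pi$. At a typical such moment, the field and the curve near the zipping point look like those of Sheffield's coupling, in total variation. Welding is local and the coupling is scale invariant, so zooming in proves the theorem for one Liouville field.

Zooming in was used by Sheffield \cite{She} to pass from the capacity zipper to the length zipper; we go in the opposite direction. The remaining steps are streamlined versions of known ones. The martingale in Section~\ref{sec-mtg} is that of \cite{She,DMS}. Changing insertions by weighting with circle averages follows \cite{AHS,Ang}, and the plan of crossing the hitting times of marked points by continuity is from \cite{Ang}. We take only definitions from \cite{Ang}. The results we rely on are stated in Section~\ref{sec-prelim}.

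\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec-prelim} collects preliminaries, and Section~\ref{sec-mtg} recalls Sheffield's coupling. Section~\ref{sec-zoom} contains the zooming argument. Section~\ref{sec-insert} adds the insertions and proves Theorem~\ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

We use the words ``sample'' and ``law'' also for $\sigma$-finite measures. We write $B_r=\{z\in\ol\bbH:|z|<r\}$, and $[z]$ for the unit mass at $z$. For signed measures, $G\mu=\int G(\cdot,w)\mu(dw)$ and $G(\chi,\mu)=\int G\mu\,d\chi$. The total signed mass of $\chi$ is $\ol\chi$, and its pushforward under $g$ is $g\chi$.

\subsection{The Liouville field}

Let $|z|_+=\max(|z|,1)$. Let $h\sim P_\bbH$ be the free boundary GFF with covariance $G_\bbH(z,w)=G(z,w)+2\log|z|_++2\log|w|_+$. Given insertions $(a_j,w_j)$, merged as before, put $p=\sum_ja_j+\delta-Q$. Then $\LF_\bbH^{(a_j,w_j)_j,(\delta,\infty)}$ is the law of
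\[
h+\sum_ja_jG_\bbH(\cdot,w_j)+2(\delta-Q)\log|\cdot|_++c
\]
under $C\,P_\bbH(dh)\,e^{pc}dc$, where
\[
C=\prod_j|w_j|_+^{-2a_j(Q-a_j-\delta)}\prod_{w_j\in\bbH}(2\Im w_j)^{-a_j^2/2}\prod_{j<k}e^{a_ja_kG_\bbH(w_j,w_k)}.
\]

Another normalization is more convenient. Let $\Lambda_p^\mu$ be the law of $h+2p\log|\cdot|_++G\mu+c$ under $P_\bbH(dh)\,e^{pc}dc$. Since $C=\cZ((a_j,w_j)_j)\prod_j|w_j|_+^{2pa_j}$, shifting $c$ by $2\sum_j a_j\log|w_j|_+$ gives
\begin{equation}\label{eq-LF}
\LF_\bbH^{(a_j,w_j)_j,(\delta,\infty)}=\cZ((a_j,w_j)_j)\,\Lambda_p^\mu,\qquad\mu=\sum_ja_j[w_j].
\end{equation}
If $\chi$ is a compactly supported signed measure of finite energy with $G\chi$ bounded near the support of $\mu$, then
\begin{equation}\label{eq-CM}
e^{(\phi,\chi)}\Lambda_p^\mu(d\phi)=e^{\frac12G(\chi,\chi)+G(\chi,\mu)}\,\Lambda_{p+\ol\chi}^{\mu+\chi}(d\phi).
\end{equation}
Indeed, let $k=2\int\log|\cdot|_+\,d\chi$. By the Cameron--Martin theorem, the weight $e^{(h,\chi)}$ shifts $h$ by $G\chi+2\ol\chi\log|\cdot|_++k$ and contributes the factor $e^{\frac12G(\chi,\chi)+\ol\chi k}$. Now shift $c$ by $k$.

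Let $\Gamma^\mu$ be the probability law of $h+G\mu$ modulo additive constants. Thus $\Lambda_0^\mu$ is $\Gamma^\mu$ with a Lebesgue-distributed constant. We recall that quantum length is nonatomic, and is finite near a boundary insertion (including the one at $\infty$) exactly when the insertion is less than $Q/2$. Quantum area is finite near a bulk insertion less than $Q$.

\subsection{Reverse Schramm--Loewner evolution}

Let $\nu=\sum_j\alpha_j[z_j]$, and let $\beta$ be a standard Brownian motion. Reverse $\SLE_{\kappa,\rho}$ with $\rho_j=2\sqrt\kappa\,\alpha_j$, whose law we denote by $\rSLE_\nu$, is defined by $g_0(z)=z$, $W_0=0$ and
\begin{equation}\label{eq-SDE}
\partial_tg_t(z)=\frac{-2}{g_t(z)-W_t},\qquad dW_t=\sqrt\kappa\,\big(d\beta_t-u_t(\nu)\,dt\big),\qquad u_t(z)=\Re\frac2{g_t(z)-W_t},
\end{equation}
where $u_t(\nu)=\int u_t\,d\nu$. Let $g_{t,t'}=g_{t'}\circ g_t^{-1}$, and write $K_{t,t'}=\bbH\setminus g_{t,t'}(\bbH)$ and $K_t=K_{0,t}$. Set
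\[
\mu_t=g_t\nu-\tfrac1{\sqrt\kappa}[W_t].
\]

A point $x\in\R$ is \emph{hit} when $g_t(x)=W_t$. If force points are hit and $\mu_t(\{W_t\})<Q/2$, there is a continuation, unique in law, in which they move into $\bbH$ at once \cite[Proposition 3.3.1]{DMS}. Otherwise the process stops. This is its continuation threshold, also denoted by $\zeta$. The hull $K_t$ is generated by a continuous curve $\eta_t$ from $W_t$ to $g_t(0)$; see \cite{RS,LSW}, and \cite{DMS,IG4} for force points. If $\nu=0$ and $t$ is fixed, then $\eta_t-W_t$ is a forward $\SLE_\kappa$ run for time $t$.

\subsection{Inputs from the mating of trees}

\begin{proposition}\label{prop-inputs}
\begin{enumerate}[(i)]
\item \emph{(\cite[Theorem 1.3]{She}, \cite{HP}; see also \cite{PS}.)} Let $\kappa\le4$. For the field $h+\frac2{\sqrt\kappa}\log|\cdot|$ and an independent $\SLE_\kappa$, the quantum lengths on the two sides of the curve agree.
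\item \emph{(\cite[Theorem 1.4.1]{DMS}.)} Let $\kappa>4$. Decorate the wedge of Section~\ref{sec-intro-mot} by an independent space-filling $\SLE_\kappa$ curve $\omega^\SF$, parametrized by area; for $\kappa\ge8$ this is $\omega$. For each $a>0$, the decorated surfaces traced before and after time $a$ are independent, and the latter has the law of the whole. The quantum lengths on the two sides of these interfaces agree.
\item \emph{(\cite[Sections 1.4.2 and 10]{DMS}; see also \cite{GHM}.)} Let $\kappa\in(4,8)$. One can take $\omega(s)=\omega^\SF(\vartheta_s)$ and $\bigcap_{s'>s}D(s')=\omega^\SF([0,\vartheta_s])$. Here $\vartheta$ is the right-continuous inverse local time of the ancestor-free times of $\omega^\SF$. Each $\vartheta_s$ is a stopping time, and $\vartheta_{s+\cdot}-\vartheta_s$ is obtained from the surface traced after $\vartheta_s$ as $\vartheta$ is from the whole.
\item \emph{(\cite{IG3}, \cite[Theorem 1.19]{IG4}.)} For $\kappa>4$, the time reversal of $\omega$ in each bead is an $\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$.
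\end{enumerate}
\end{proposition}

For $a<b$ let $S_{a,b}$ be the decorated surface parametrized by the closure of $D(b)\setminus\bigcap_{a'>a}D(a')$, and let $\bS^{(a)}=(S_{a,a+s})_{s>0}$. The surface $S_b$ is the closure of the increasing union of the $S_{a,b}$ as $a\downarrow0$. We therefore identify $\bS$ with the consistent family $(\bS^{(a)})_{a>0}$.

For $\kappa\in(4,8)$, a disk is added at each of the countably many \emph{jump times} of $\vartheta$. Since $\vartheta$ is a subordinator, a stopping time that is a strictly increasing limit of stopping times is a.s.\ not a jump time.

\begin{lemma}\label{lem-markov}
\begin{enumerate}[(a)]
\item Let $\bS$ be any random consistent family, and let $A_k>0$ be random times tending to $0$. If each $\bS^{(A_k)}$ has law $\Pi$ and is independent of a $\sigma$-algebra $\cG$, then the same holds for $\bS$.
\item Let $\bS\sim\Pi$, and let $(\cG_s)$ be the right-continuous filtration generated by $(S_s)$ and by data independent of $\bS$. If $A$ is a stopping time, then given $A<\infty$, the process $\bS^{(A)}$ has law $\Pi$ and is independent of $\cG_A$.
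\end{enumerate}
\end{lemma}
\begin{proof}
(a) We average along the shift, as in \cite{AK}. For $f\in C_c(0,\infty)$ and bounded measurable $H$, let $I(\bS)=\int f(a)H(\bS^{(a)})\,da$. Then
\[
I(\bS^{(A_k)})=\int f(a-A_k)H(\bS^{(a)})\,da\longrightarrow I(\bS).
\]
So these functionals of $\bS$ have the same joint law as under $\Pi$ and are independent of $\cG$. Countably many of them determine $\bS^{(a)}$ for a.e.\ $a$, and hence determine $\bS$.

(b) There is nothing to prove for $\kappa\le4$. For the process of surfaces traced by $\omega^\SF$, Proposition~\ref{prop-inputs}(ii) gives the claim at stopping times with countably many values. Approximating $A$ strictly from above and arguing as in (a) gives it at all stopping times. This settles $\kappa\ge8$. For $\kappa\in(4,8)$, apply it at the stopping time $\vartheta_A$ and use Proposition~\ref{prop-inputs}(iii).
\end{proof}

\subsection{Conformal welding}

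We will exhibit each welding that we need. Away from finitely many points, its interface will locally be the outer boundary of an $\SLE_\kappa$ hull. Such sets are conformally removable, by \cite{RS,JS} for $\kappa\ne4$ and \cite{KMS} for $\kappa=4$, so these weldings are unique. Uniqueness at rational capacity times suffices, by continuity. As usual, a field is identified with its restriction to the complement of the interfaces and marked points. The zipper is thus a function of its input, and the following properties are immediate from its definition.

\begin{enumerate}[(W1)]
\item \emph{Locality.} Suppose two fields agree on a neighborhood $U$ in $\ol\bbH$ of the interval welded by time $t$. Zipping them with the same $\bS$ gives the same curve $\eta_t$, and fields that agree outside $g_t(\ol\bbH\setminus U)$.
\item \emph{Symmetries.} The zipper commutes with translations and dilations. The law $\Pi$ is invariant, up to a time change, under adding a constant to the field. So if $\bS\sim\Pi$ is independent of $\phi_0$, adding a constant to $\phi_0$ has the same effect in law as adding it to every $\phi_t$.
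\item \emph{Restarting.} If capacity time $t$ corresponds to a quantum time $a$ that is not a jump time, the later evolution is the zipper at $W_t$ with input $(\phi_t,\bS^{(a)})$.
\end{enumerate}

Let $\Zip(\nu,p)$ be the following statement: for input $\Lambda_p^{\mu_0}\times\Pi$ and every stopping time $\tau$,
\begin{equation}\label{eq-zip}
(\phi_\tau,\eta_\tau)\sim\Lambda_p^{\mu_\tau}(d\phi)\,\rSLE_\nu^\tau(d\eta)\qquad\text{on }\{\tau<\infty,\ \tau\le\zeta\}.
\end{equation}
On the left we also restrict to the event that the zipper is defined at time $\tau$; we will see that this loses no mass. By \eqref{eq-LF}, Theorem~\ref{thm-main}(a) says that $\Zip(\nu,p)$ holds for all $\nu$ and $p$. By (W2), $\Zip(\nu,0)$ is equivalent to the same statement for fields modulo constants, with the probability measures $\Gamma^{\mu_t}$ in place of $\Lambda_0^{\mu_t}$.

\section{Reverse SLE and Sheffield's coupling}\label{sec-mtg}

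For a compactly supported measure $\chi$ of finite energy, define
\[
N_t(\chi)=\exp\Big(\tfrac12G(g_t\chi,g_t\chi)+G(g_t\chi,\mu_t)+Q\,(\log|g_t'|,\chi)\Big).
\]

\begin{lemma}\label{lem-mtg}
Under $\rSLE_\nu$, and until the support of $\chi$ is hit,
\[
d\log N_t(\chi)=-u_t(\chi)\,d\beta_t-\tfrac12u_t(\chi)^2\,dt.
\]
\end{lemma}
\begin{proof}
From \eqref{eq-SDE} and It\^o's formula,
\[
dG(g_t(z),g_t(w))=-u_t(z)u_t(w)\,dt,\qquad
d\Big(\tfrac2{\sqrt\kappa}\log|g_t(z)-W_t|+Q\log|g_t'(z)|\Big)=-\frac{u_t(z)}{\sqrt\kappa}\,dW_t.
\]
Integrate against $\chi$. The drift of $W$ cancels the derivative of $G(g_t\chi,g_t\nu)$. This proves the formula away from the finitely many times when force points are hit, and both sides are continuous at those times.
\end{proof}

\begin{lemma}[Sheffield's coupling]\label{lem-coupling}
Suppose $\nu$ has no atoms in $\R\setminus\{0\}$ and $\mu_0(\{0\})<Q/2$. There is a process $(\wt\phi_t,\wt\eta_t)_{t\ge0}$, with fields taken modulo constants, such that $\wt\phi_t=g_{t,t'}^{-1}\bullet\wt\phi_{t'}$ for $t<t'$, and such that for every stopping time $\tau$ its law on $\{\tau<\infty\}$ is $\Gamma^{\mu_\tau}(d\phi)\,\rSLE^\tau_\nu(d\eta)$.
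\end{lemma}
\begin{proof}
Sample $(\phi,\eta_t)\sim\Gamma^{\mu_t}\,\rSLE^t_\nu$, and let $\chi$ be a test function on $\bbH$ with mean zero. The conditional expectation of $e^{i(g_t^{-1}\bullet\phi,\chi)}$ given $\eta_t$ is $N_t(i\chi)$, which is a bounded martingale by Lemma~\ref{lem-mtg}. Hence $g_t^{-1}\bullet\phi\sim\Gamma^{\mu_0}$. Restarting the flow at a stopping time $\tau\le t$ shows in the same way that $g_{\tau,t}^{-1}\bullet\phi\sim\Gamma^{\mu_\tau}$ given $\eta_\tau$. Now apply Kolmogorov's extension theorem, and treat a general $\tau$ through $\tau\wedge t$.
\end{proof}

We call this \emph{Sheffield's process}. Its present state determines its past, so its law is determined by its laws at fixed times.

Next we relate $N_t$ to point insertions. Let $\nu'=\sum_j\alpha_j'[z_j']$ with $z'_j\ne0$, let $m\in\R$, and let $\eps$ be small. Let $\theta_j$ be the uniform probability measure on $\{z\in\bbH:|z-z_j'|=\eps\}$, and $\theta_\infty$ the one on $\{z\in\bbH:|z|=1/\eps\}$. Put
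\begin{equation}\label{eq-chi}
\chi_\eps=\sum_j\alpha_j'\theta_j+m\theta_\infty,\qquad
U_\eps=\{z\in\ol\bbH:\ |z|<1/\eps,\ |z-z_j'|>\eps\text{ for all }j\}.
\end{equation}
If $m=0$ we drop the condition $|z|<1/\eps$. Let $\sigma_\eps$ be the first time the support of $\chi_\eps$ is hit. For $t<\sigma_\eps$, Schwarz reflection and the mean value property, applied at the $z_j'$ and at $\infty$, give
\begin{equation}\label{eq-mean}
u_t(\chi_\eps)=u_t(\nu'),\qquad G(g_t\chi_\eps)=G(g_t\nu')+2m\log\eps\quad\text{outside }g_t(\ol\bbH\setminus U_\eps).
\end{equation}
By Lemma~\ref{lem-mtg} and Girsanov's theorem, it follows that
\begin{equation}\label{eq-RN}
\rSLE^\tau_{\nu+\nu'}=\frac{N_\tau(\chi_\eps)}{N_0(\chi_\eps)}\,\rSLE^\tau_\nu\qquad\text{on }\{\tau<\sigma_\eps,\ \tau\le\zeta\}.
\end{equation}

\section{The zipper with no marked points}\label{sec-zoom}

This section contains the main step.

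\begin{proposition}\label{prop-base}
$\Zip(0,0)$ holds for every $\kappa>0$.
\end{proposition}

Let $h_*=h+\frac2{\sqrt\kappa}\log|\cdot|$ modulo constants. Let $P$ be the joint law of $h_*$ and the driving function $V$ of an independent forward $\SLE_\kappa$. This law is invariant under dilations. The \emph{centered state} of a zipper at time $t$ consists of $\phi_t(\cdot+W_t)$ modulo constants and the forward driving function of $\eta_t-W_t$. It determines $(\phi_t,\eta_t)$ modulo constants. By Lemma~\ref{lem-coupling} and scaling, it suffices to prove the following:
\begin{equation}\label{eq-goal}
\text{with input $h_*$ and an independent $\bS\sim\Pi$, the centered state at time $1$ has law $P$,}
\end{equation}
where $V$ is restricted to $[0,1]$. For $\kappa\le4$, Proposition~\ref{prop-inputs}(i) says that Sheffield's process is a welding by quantum length, which gives \eqref{eq-goal}. From now on $\kappa>4$.

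\subsection{The mating process as a zipper}

Sample $\bS\sim\Pi$. Let $s^*$ be the first time $s\ge1$ with $\omega(s)\in\partial D$. By scale invariance, $s^*>1$ with positive probability. On this event, embed the last bead of $S_1$ in $\bbH$, sending $\omega(1)$ to $0$ and the point where $\omega$ enters the bead to $\infty$. Fix the remaining dilation by a measurable rule, and then dilate by an independent random factor having a density. Call the resulting field $\phi_0^*$.

For $1<s<s^*$, the last bead of $S_s$ is the welding of $S_{1,s}$ to the last bead of $S_1$. These beads are therefore the states $(\phi^*_t,\eta^*_t)_{t<t^*}$ of the zipper with input $(\phi_0^*,\bS^{(1)})$, where $t^*$ is the capacity time corresponding to $s^*$. Set $t^*=0$ if $s^*=1$. Let $T$ be an independent exponential time of mean one, and let $P^*$ be the law of the centered state at time $T$, given $T<t^*$.

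Let $\cH_r$ be the $\sigma$-algebra generated by the field on $B_r$ modulo constants and the driving function on $[0,r^2]$.

\begin{lemma}\label{lem-germ}
The total variation distance between $P^*$ and $P$ on $\cH_r$ tends to $0$ as $r\to0$.
\end{lemma}
\begin{proof}
By reverse martingale convergence under $P+P^*$, this distance converges to the distance on $\cH_0=\bigcap_r\cH_r$. Under $P$, the $\cH_r$ are generated by decreasing closed subspaces of a Gaussian space. These subspaces intersect in $\{0\}$, because functions that are constant near $0$ are dense in the Dirichlet space. So $\cH_0$ is $P$-trivial, and it is enough to show that $P^*(E)=1$ whenever $E\in\cH_0$ and $P(E)=1$. Fix such an $E$.

Let $\psi$ be a field on $\bbH$, and let $\xi$ be an independent curve from $0$ to $\infty$ with driving function $V$. Let $f_u$ be its Loewner map, centered so that $f_u(\xi(u))=0$, and put
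\[
X_u=(f_u\bullet\psi,\ V_{u+\cdot}-V_u).
\]
Call $\psi$ \emph{regular} if, near each given point of $\bbH$ and modulo constants, it is absolutely continuous with respect to the GFF.

\smallskip\noindent\emph{Step 1: if $\psi$ is regular and $\xi$ is an $\SLE_\kappa$, then $X_u\in E$ a.s.\ for each $u>0$.}
When $\psi=h_*$, Lemma~\ref{lem-coupling} shows that $X_u\sim P$. Given $\xi$, the event $\{X_u\in E\}$ depends only on $\psi$ modulo constants in an arbitrarily small neighborhood of $\xi(u)$, and $\xi(u)\in\bbH$ a.s. So the event has probability one for every regular $\psi$.

\smallskip\noindent\emph{Step 2: if $\psi$ is regular and $\xi$ is an $\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$, then a.s.\ $X_u\in E$ for a.e.\ $u$.}
The driving function meets its force points on a closed set of times of measure zero \cite[Section 2.2]{IG1}. Let $q$ be a rational time outside this set, and condition on $\xi|_{[0,q]}$. The field $f_q\bullet\psi$ is regular. Until the next collision, the increments of $V$ are locally absolutely continuous with respect to $\sqrt\kappa$ times Brownian motion. Apply Step 1 and Fubini's theorem, and take the union over $q$.

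\smallskip\noindent\emph{Step 3: conclusion.}
Embed each bead of the wedge in $\bbH$, independently of $\omega$, so that the reversal $\xi$ of $\omega$ runs from $0$ to $\infty$. By the definition of a wedge, the field $\psi$ is locally absolutely continuous with respect to the GFF off the one semicircle used to fix the embedding. After an independent dilation with a density, it is regular. By Proposition~\ref{prop-inputs}(iv), Step 2 applies. It applies equally to every dilate of $E$, since $P$ and $\cH_0$ are dilation invariant. By Fubini's theorem, a.s.\ in every bead the dilate of $X_u$ by $\lambda$ lies in $E$ for a.e.\ $(\lambda,u)$.

Now take the bead containing $\omega(1)$, and let $u_1$ be the time of $\xi$ corresponding to quantum time $1$. The field $\phi_0^*$ is the dilate of $f_{u_1}\bullet\psi$ by some $\lambda$. The centered state at time $T<t^*$ is then the dilate by $\lambda$ of $X_{u_1-T/\lambda^2}$, with the driving function stopped at time $T$. Given the decorated wedge, the pair $(\lambda,\,u_1-T/\lambda^2)$ has a density. Hence $P^*(E)=1$.
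\end{proof}

\subsection{Proof of Proposition~\ref{prop-base}}

Condition on $T<t^*$, and let $\Phi=\phi_T^*(\cdot+W^*_T)$. The quantum time $A$ at which the capacity time equals $T$ is a stopping time. It is a.s.\ not a jump time, because $T$ has a density. By Lemma~\ref{lem-markov}(b), the process $\bS'=\bS^{(A)}$ has law $\Pi$ and is independent of $\Phi$. The zipper with input $(\Phi,\bS')$ reproduces $(\phi^*_{T+t})$, up to translation, for $t<t^*-T$.

By lack of memory, the law of the centered state at time $T+\eps^2$, restricted to $\{T+\eps^2<t^*\}$, is $e^{\eps^2}P^*(\,\cdot\,;T>\eps^2)$. This tends to $P^*$ in total variation as $\eps\to0$. Let $\Phi_\eps=\Phi(\eps\,\cdot)+Q\log\eps$. Lemma~\ref{lem-germ} and the dilation invariance of $P$ give two facts as $\eps\to0$, for every fixed $R\ge1$.
\begin{enumerate}[(1)]
\item Modulo constants, $\Phi_\eps|_{B_R}$ converges to $h_*|_{B_R}$ in total variation.
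\item With probability tending to one, the zipper with input $(\Phi_\eps,\bS')$ is defined at time $1$. Its centered state at that time, with the field restricted to $B_R$, converges in total variation to the corresponding marginal of $P$.
\end{enumerate}

Fix $r\ge1$ and $\iota>0$. Choose $R\ge r$ so large that, with $P$-probability at least $1-\iota$, the interval welded by time $1$ lies in $B_R$ and $g_1(\ol\bbH\setminus B_R)$ is disjoint from $W_1+B_r$. This event depends only on the curve. By (2), it has probability at least $1-\iota-o(1)$ for the zipper with input $(\Phi_\eps,\bS')$.

By (1), we can couple $h_*$ to $\Phi_\eps$, independently of $\bS'$, and choose its additive constant so that the two fields agree on $B_R$ with probability $1-o(1)$. When both events occur, (W1) shows that the zipper with input $(h_*,\bS')$ is defined at time $1$. It then has the same curve as the zipper with input $(\Phi_\eps,\bS')$, and the same field on $W_1+B_r$.

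By (W2), the law of its centered state depends neither on $\eps$ nor on the coupling. Letting $\eps\to0$ and using (2), we find that this law, with the field restricted to $B_r$, is within $\iota$ of $P$. Since $\iota$ and $r$ are arbitrary, \eqref{eq-goal} follows.\qed

\section{The zipper with marked points}\label{sec-insert}

\subsection{Insertions away from the zipping point}

\begin{lemma}\label{lem-add}
Suppose $\Zip(\nu,p)$ holds. Let $p'\in\R$, and let $\nu'$ be a finite combination of point masses in $\ol\bbH\setminus\{0\}$. Then \eqref{eq-zip} holds for $(\nu+\nu',p')$ on the event that no atom of $\nu'$ is hit by time $\tau$.
\end{lemma}
\begin{proof}
Take $\chi=\chi_\eps$ as in \eqref{eq-chi}, with $m=p'-p-\ol{\nu'}$. Restrict $\Zip(\nu,p)$ to $\{\tau<\sigma_\eps\}$ and weight it by
\[
e^{(\phi_0,\chi)}=e^{(\phi_\tau,g_\tau\chi)+Q(\log|g_\tau'|,\chi)}.
\]
By \eqref{eq-CM}, the input becomes $N_0(\chi)\,\Lambda_{p'}^{\mu_0+\chi}\times\Pi$, and the output becomes $N_\tau(\chi)\,\Lambda_{p'}^{\mu_\tau+g_\tau\chi}\,\rSLE^\tau_\nu$. By \eqref{eq-RN}, the zipper therefore sends
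\[
\Lambda_{p'}^{\mu_0+\chi}\times\Pi\qquad\text{to}\qquad\Lambda_{p'}^{\mu_\tau+g_\tau\chi}\,\rSLE_{\nu+\nu'}^\tau\qquad\text{on }\{\tau<\sigma_\eps\}.
\]

Restrict the input field to $U_\eps$, and the output field to the complement of $g_\tau(\ol\bbH\setminus U_\eps)$. By (W1), the restricted input determines the event $\{\tau<\sigma_\eps\}$ and the restricted output on it. By \eqref{eq-mean}, we may now replace $\chi$ by $\nu'$ on both sides. This shifts both fields by the same constant, so it multiplies both measures by the same factor. We obtain the claim on $\{\tau<\sigma_\eps\}$ for the restricted field. As $\eps\downarrow0$, the events increase to the one in the statement, and the restrictions determine the whole field.
\end{proof}

\subsection{An insertion at the zipping point}

\begin{lemma}\label{lem-zero}
$\Zip(\alpha[0],0)$ holds for every $\alpha\in\R$.
\end{lemma}
\begin{proof}
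We may assume $\alpha-\frac1{\sqrt\kappa}<\frac Q2$, since otherwise $\zeta=0$. In particular $\alpha<Q$. Let $(\wt\phi_t,\wt\eta_t)$ be Sheffield's process for $\nu=\alpha[0]$, with the additive constant fixed by normalizing $\wt\phi_0$. We show that it is a zipper driven by an independent sample from $\Pi$.

Given $\wt\eta_\eps$, the evolution after time $\eps$ is Sheffield's process with one force point $g_\eps(0)\in\bbH$. By Proposition~\ref{prop-base} and Lemma~\ref{lem-add}, it is the zipper with input $(\wt\phi_\eps,\bS^\eps)$, where $\bS^\eps\sim\Pi$ is independent of $(\wt\phi_\eps,\wt\eta_\eps)$ and hence of $\wt\phi_0$. The field $\wt\phi_\eps$ has infinite length near $\pm\infty$, so all of $\bS^\eps$ is eventually zipped in. Thus $\bS^\eps$ is read off from the hulls $K_{\eps,t}$, and these processes are shifts of one another.

Let $A(\eps,t)$ be the quantum time spent between capacity times $\eps$ and $t$. We claim that its increasing limit $A(0,t)$ as $\eps\downarrow0$ is finite. For $\kappa\le4$, it is at most the $\wt\phi_0$-length of a bounded interval. For $\kappa>4$, the hull $K_t$ has finite quantum area, because $\alpha<Q$. For all $a$ and $M$,
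\[
\P[A(\eps,t)>a]\le\P[\mathrm{area}(K_t)>M]+\Pi[\mathrm{area}(S_a)\le M].
\]
The right side does not depend on $\eps$, and it is small when $M$ and then $a$ are large. This proves the claim.

It follows that $A(0,\eps)=A(0,t)-A(\eps,t)\to0$. Define the consistent family $\bS$ by $\bS^{(A(0,\eps))}=\bS^\eps$. By Lemma~\ref{lem-markov}(a), it has law $\Pi$ and is independent of $\wt\phi_0$.

It remains to check that nothing else is zipped in at time $0$. Since $g_\eps(0)\in\bbH$, the tip $g_t(0)=g_{\eps,t}(g_\eps(0))$ lies in $\bbH\setminus K_{\eps,t}$ for every $\eps>0$. So $\wt\eta_t$ visits its tip only at the final time. It encloses no new region at that time, because a loop through the tip can be short-cut there by an earlier piece of the curve. Hence $K_t$ is the increasing union of the $K_{\eps,t}$ together with the tip, and it parametrizes $S_{A(0,t)}$. Letting $\eps\downarrow0$, we see that this surface is attached to $\wt\phi_0$ by quantum length away from the point $0$, which carries no length. Thus Sheffield's process is the zipper with input $(\wt\phi_0,\bS)$.
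\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

\noindent\emph{Step 1: $\Zip(\nu,0)$ holds for every $\nu$.}
We work modulo constants, assume $\zeta>0$, and induct on the number of atoms of $\nu$ in $\R\setminus\{0\}$. Let $\sigma$ be the first time one of them is hit. Lemmas~\ref{lem-zero} and~\ref{lem-add} give \eqref{eq-zip} on $\{\tau<\sigma\}$. This settles the case of no such atoms.

Let $\sigma_k$ be the minimum of $k$ and the first time the image of one of these atoms comes within distance $1/k$ of $W_t$. Then $\sigma_k<\sigma$ and $\sigma_k\uparrow\sigma$. At time $\sigma_k$, the right side of \eqref{eq-zip} is a probability measure. So the zipper is a.s.\ defined on $[0,\sigma)$, and its driving function is that of $\rSLE_\nu$.

If $\sigma<\infty$, the domains $g_{t,\sigma}(\bbH)$ increase to $\bbH$ as $t\uparrow\sigma$. The fields $g_{t,\sigma}\bullet\phi_t$ then define a field $\phi_\sigma$, and $\phi_t\to\phi_\sigma$ as distributions. At the time $\tau\wedge N\wedge\sigma_k$, the field $\phi-G\mu$ is a GFF independent of the curve. Letting $k\to\infty$ and then $N\to\infty$ extends \eqref{eq-zip} to $\{\tau\le\sigma\}$. In particular, $\phi_\sigma$ has infinite length near $W_\sigma$ exactly when $\mu_\sigma(\{W_\sigma\})\ge Q/2$. In that case both the zipper and the SLE stop at $\sigma$.

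Suppose instead that $\mu_\sigma(\{W_\sigma\})<Q/2$, and let $A$ be the limit of the quantum times at $\sigma_k$. If $A$ were infinite, both welded arcs of $\phi_0$ would have infinite quantum length. They are bounded, so each would end at an insertion of size at least $Q/2$. This would give $\mu_\sigma(\{W_\sigma\})\ge Q-\frac1{\sqrt\kappa}>Q/2$, a contradiction. So $A$ is finite. Being a strictly increasing limit of stopping times, it is a.s.\ not a jump time, and $(\phi_\sigma,\eta_\sigma)$ is the welding of $S_A$ to $\phi_0$.

By Lemma~\ref{lem-markov}(b), the conditional law of $(\phi_\sigma,\bS^{(A)})$ given $\eta_\sigma$ is $\Gamma^{\mu_\sigma}\times\Pi$. Restart the zipper at $\sigma$ using (W3). There are now fewer marked points in $\R\setminus\{W_\sigma\}$, so the induction hypothesis gives \eqref{eq-zip} on $\{\tau>\sigma\}$. It also shows that the zipper is a.s.\ defined up to $\zeta$.

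\medskip\noindent\emph{Step 2: proof of (a).}
Given $(\nu,p)$, choose an unmarked point $z_*\in\bbH$. Step 1 gives $\Zip(\nu-p[z_*],0)$. Apply Lemma~\ref{lem-add} with $\nu'=p[z_*]$ and $p'=p$. An interior point is never hit, so we obtain $\Zip(\nu,p)$, which is (a) by \eqref{eq-LF}.

Here $m=0$, so by \eqref{eq-CM} and \eqref{eq-mean} the two input fields have mutually absolutely continuous laws on a neighborhood of $\R$. By (W1), the zipper is therefore defined up to $\zeta$ almost everywhere for every $p$.

\medskip\noindent\emph{Step 3: proof of (b).}
Apply \eqref{eq-RN} with no initial force points, with $\nu'=\sum_j\alpha_j[z_j]$ and with $m=0$. For $t<\sigma_\eps$, the mean value property gives
\[
G(g_t\theta_j,g_t\theta_j)=
\begin{cases}
-\log\eps-\log|g_t'(z_j)|-\log(2\Im g_t(z_j))&\text{if }z_j\in\bbH,\\
-2\log\eps-2\log|g_t'(z_j)|&\text{if }z_j\in\R.
\end{cases}
\]
In every other term of $N_t(\chi_\eps)$, the measure $\theta_j$ may be replaced by $[z_j]$. Since $2\Delta_\alpha=Q\alpha-\alpha^2/2$ and $\Delta_{2\alpha}=Q\alpha-\alpha^2$, we get
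\[
\frac{N_t(\chi_\eps)}{N_0(\chi_\eps)}=\frac{\cZ_t}{\cZ_0}\prod_{z_j\in\bbH}|g_t'(z_j)|^{2\Delta_{\alpha_j}}\prod_{z_j\in\R}|g_t'(z_j)|^{\Delta_{2\alpha_j}}.
\]
Substituting into (a) and letting $\eps\downarrow0$ proves (b).\qed

\begin{thebibliography}{AHSY}

\bibitem[AK]{AK} W.~Ambrose and S.~Kakutani. Structure and continuity of measurable flows. \emph{Duke Math. J.} 9, 1942.

\bibitem[Ang]{Ang} M.~Ang. Liouville conformal field theory and the quantum zipper. arXiv:2301.13200.

\bibitem[AHS]{AHS} M.~Ang, N.~Holden and X.~Sun. Integrability of SLE via conformal welding of random surfaces. \emph{Comm. Pure Appl. Math.} 77, 2024.

\bibitem[AHSY]{AHSY} M.~Ang, N.~Holden, X.~Sun and P.~Yu. Conformal welding of quantum disks and multiple SLE: the non-simple case. arXiv:2310.20583.

\bibitem[AM]{AM} M.~Ang and D.~Mithal. Quantum Loewner evolution in quantum natural time: phases and Markov properties. arXiv:2605.03385.

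\bibitem[AY]{AY} M.~Ang and P.~Yu. Reversibility of whole-plane SLE for $\kappa>8$. arXiv preprint, 2023.

\bibitem[DMS]{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.

\bibitem[GHM]{GHM} E.~Gwynne, N.~Holden and J.~Miller. Dimension transformation formula for conformal maps into the complement of an SLE curve. arXiv:1603.05161.

\bibitem[HP]{HP} N.~Holden and E.~Powell. Conformal welding for critical Liouville quantum gravity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.

\bibitem[HRV]{HRV} Y.~Huang, R.~Rhodes and V.~Vargas. Liouville quantum gravity on the unit disk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.

\bibitem[JS]{JS} P.~Jones and S.~Smirnov. Removability theorems for Sobolev functions and quasiconformal maps. \emph{Ark. Mat.} 38, 2000.

\bibitem[KMS]{KMS} K.~Kavvadias, J.~Miller and L.~Schoug. Conformal removability of $\SLE_4$. arXiv:2209.10532.

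\bibitem[LSW]{LSW} G.~Lawler, O.~Schramm and W.~Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32, 2004.

\bibitem[MS1]{IG1} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem[MS3]{IG3} J.~Miller and S.~Sheffield. Imaginary geometry III: reversibility of $\SLE_\kappa$ for $\kappa\in(4,8)$. \emph{Ann. of Math.} 184, 2016.

\bibitem[MS4]{IG4} J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem[Pol]{Pol} A.~M.~Polyakov. Quantum geometry of bosonic strings. \emph{Phys. Lett. B} 103, 1981.

\bibitem[PS]{PS} E.~Powell and A.~Sep\'ulveda. An elementary approach to quantum length of SLE. arXiv:2403.03902.

\bibitem[RS]{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.

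\bibitem[She]{She} S.~Sheffield. Conformal weldings of random surfaces: SLE and the quantum gravity zipper. \emph{Ann. Probab.} 44, 2016.

\end{thebibliography}

\end{document}
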